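\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{H\hspace{-3pt}}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\indic}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\pscal}[2]{\langle #1,#2\rangle}

\title{A short proof of the convergence of Markovian Stochastic
Approximation with discontinuous dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

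\begin{abstract}
We consider stochastic approximation algorithms
$\theta_{n+1}=\theta_n+\gamma_{n+1}H_{\theta_n}(X_{n+1})$ driven by a controlled
Markov chain and stabilized by random truncations. Fort, Moulines, Schreck and
Vihola proved that they are stable and converge almost surely when
$\theta\mapsto H_\theta(x)$ is H\"older continuous only on average. We give a
short proof of this theorem. It does not use the Poisson equation, and it quotes
nothing beyond the inequalities of Doob and Burkholder. The same argument
enlarges the range of step sizes and removes a second moment condition.
Quantile estimation with importance weights serves as an illustration.
\end{abstract}

\section{Introduction}

Stochastic Approximation (SA), which goes back to \cite{RM}, solves an equation
$h(\theta)=0$ on an open set $\Theta\subseteq\R^d$ from random evaluations of
$h$. In the Markovian setting one is given transition kernels
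$\{P_\theta,\theta\in\Theta\}$ on a measurable space $\X$, jointly measurable in
$(\theta,x)$, a field $(\theta,x)\mapsto H_\theta(x)\in\R^d$ and step sizes
$\gamma_n>0$. The iterates are
\begin{equation}\label{eq:SA}
\theta_{n+1}=\theta_n+\gamma_{n+1}H_{\theta_n}(X_{n+1}),
\end{equation}
and $\{X_n\}$ is a Markov chain controlled by $\{\theta_n\}$: with
$\F_n=\sigma((X_k,\theta_k),k\le n)$,
\begin{equation}\label{eq:controlled}
\PP(X_{n+1}\in\cdot\mid\F_n)=P_{\theta_n}(X_n,\cdot).
\end{equation}
The mean field is $h(\theta)=\pi_\theta(H_\theta)$, where $\pi_\theta$ is the
invariant distribution of $P_\theta$.

Classical convergence results \cite{BMP,AMP} ask $\theta\mapsto H_\theta(x)$ to
be H\"older continuous, which fails for quantile estimation and vector
quantization. Convergence also requires stability, meaning that the iterates stay
in a compact subset of $\Theta$. The random truncations of \cite{CZ}, adapted to
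controlled chains in \cite{AMP}, enforce it by restarting the recursion each time
it leaves a compact set, which is then enlarged. Fort, Moulines, Schreck and
Vihola \cite[Theorem~2.1]{FMSV} showed that this algorithm is stable and
convergent under a condition that allows discontinuities: the oscillation of
$H$ near $\theta$ need only be small in $L^1(\pi_\theta)$. Discontinuous fields
have also been studied for data whose law is not controlled by the iterates
\cite{LP,CKRS}, but we know of no other proof of this theorem.

Our purpose is to prove it more simply. The proof in \cite{FMSV} splits the noise
into four sums by means of the Poisson equation. Its main difficulty is that the
solution of this equation need not be continuous in $\theta$. To bound the
variation of the solution, the series defining it is truncated, and each remaining
term is traced back a logarithmic number of steps, on an event where all the
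increments of $\{\theta_n\}$ are small. The deterministic part of the proof
relies on three results of \cite{AMP}.

We observe that the look-back can be applied to the noise itself, and that the
Poisson equation is then unnecessary. A single inequality
(Lemma~\ref{lem:freeze}) compares the controlled chain with a chain whose
parameter is frozen. For a stationary chain it gives the continuity of $h$. For
the algorithm it shows that the noise at time $n$ is almost centered given
$\F_{n-m}$, with $m$ of order $\log n$. This yields a maximal inequality
(Proposition~\ref{prop:noise}) that serves for both stability and convergence.
The noise estimates involve no stopping time, and the deterministic part reduces
to two short lemmas, proved here in full.

The individual devices have been used before. The look-back and the use of the
local oscillation as a test function are in \cite{FMSV}. Conditioning on the
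distant past and freezing the kernel underlies the mixingale approach to adaptive
Markov chain Monte Carlo \cite{HST,AR}. The telescoping sum in
Lemma~\ref{lem:freeze} is standard; it is used with a logarithmic lag in
\cite{LLZ}, for projected SA with a Lipschitz field and a quasi-strongly monotone
mean field. Splitting a sum into martingales along residue classes is done in
\cite{DAJJ} and, for Markovian stochastic gradient, in \cite{SCA}. Subtracting
the accumulated noise from the iterates and studying the level crossings of a
Lyapunov function are classical; see \cite{Chen,AMP,FMSV}. Our contribution is to
show that these devices suffice for a discontinuous, unbounded field and a
controlled chain.

Section~\ref{sec:main} describes the algorithm and states the assumptions and the
theorem. Section~\ref{sec:example} contains an example. The theorem is proved in
Section~\ref{sec:proofs}, and the example is verified in
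Section~\ref{sec:proof-example}.

\section{Main results}\label{sec:main}

Fix compact sets $\calK_i$, $i\ge0$, with
\begin{equation}\label{eq:compacts}
\calK_i\subset\operatorname{int}(\calK_{i+1}),\qquad
\bigcup_{i\ge0}\calK_i=\Theta ,
\end{equation}
and a point $(x_\star,\theta_\star)\in\X\times\calK_0$. In the following
algorithm, $I_n$ counts the truncations and $\zeta_n$ counts the steps since the
last one.

\begin{algorithm}[SA with random truncations]\label{algo}
Set $(X_0,\theta_0,I_0,\zeta_0)=(x_\star,\theta_\star,0,0)$. For $n\ge0$, draw
$X'\sim P_{\theta_n}(X_n,\cdot)$, form the proposal
$\theta'=\theta_n+\gamma_{I_n+\zeta_n+1}H_{\theta_n}(X')$, and set
\[
(X_{n+1},\theta_{n+1},I_{n+1},\zeta_{n+1})=
\begin{cases}
(X',\theta',I_n,\zeta_n+1)&\text{if }\theta'\in\calK_{I_n},\\
(x_\star,\theta_\star,I_n+1,0)&\text{otherwise.}
\end{cases}
\]
\end{algorithm}

The algorithm is thus a succession of \emph{runs}. Run $i$ starts from
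$(x_\star,\theta_\star)$, uses the steps $\gamma_{i+1},\gamma_{i+2},\dots$, and
ends at the first proposal outside $\calK_i$.

Assumptions H1 to H5 are those of \cite{FMSV}. They involve a measurable function
$W:\X\to[1,\infty)$ and the norm $\|\mu\|_W=\sup_{|f|\le W}|\mu(f)|$. In H1 to
H4 the bounds are required for every compact $\calK\subset\Theta$. The constants
$C,b<\infty$ and $\lambda,\varrho\in(0,1)$ may depend on $\calK$, whereas the
exponents $p>1$ and $\upsilon,\alpha\in(0,1]$ do not.

\begin{assumption}
$H$ is measurable, and $|H_\theta|\le CW$ for $\theta\in\calK$.
\end{assumption}

\begin{assumption}
\leavevmode
\begin{enumerate}[label=(\alph*),nosep]
\item Each $P_\theta$ has a unique invariant distribution $\pi_\theta$.
\item $\|P_\theta^l(x,\cdot)-\pi_\theta\|_W\le C\lambda^lW(x)$ and
$\pi_\theta(W)\le C$ for $\theta\in\calK$, $x\in\X$, $l\ge0$.
\item $P_\theta W^p\le\varrho W^p+b$ for $\theta\in\calK$.
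\end{enumerate}
\end{assumption}

The kernels are H\"older continuous in the parameter, while the field is so only
on average.

\begin{assumption}
$\|P_\theta(x,\cdot)-P_{\theta'}(x,\cdot)\|_W\le C|\theta-\theta'|^\upsilon W(x)$
for $\theta,\theta'\in\calK$, $x\in\X$.
\end{assumption}

\begin{assumption}
For $\theta\in\calK$ and $\delta>0$,
\[
\int\sup_{\theta'\in\calK,\ |\theta'-\theta|\le\delta}
|H_{\theta'}(x)-H_\theta(x)|\,\pi_\theta(\mathrm{d}x)\le C\delta^\alpha .
\]
\end{assumption}

The mean field $h(\theta)=\pi_\theta(H_\theta)$ has a Lyapunov function.

\begin{assumption}
There is a $C^1$ function $w:\Theta\to[0,\infty)$ such that
\begin{enumerate}[label=(\alph*),nosep]
\item $\{w\le M\}$ is compact for every $M>0$;
\item $\calL=\{\theta\in\Theta:\pscal{\nabla w(\theta)}{h(\theta)}=0\}$ is compact;
\item $\pscal{\nabla w}{h}<0$ on $\Theta\setminus\calL$.
\end{enumerate}
\end{assumption}

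To state the condition on the step sizes, define $a$ and $q$ by
\begin{equation}\label{eq:q}
a=\alpha\wedge\upsilon,\qquad \frac1{q-1}=\frac1a+\frac1{p-1}.
\end{equation}
Note that $1<q<p\wedge(1+a)\le2$.

\begin{assumption}
$\gamma_n=\gamma_0(n+1)^{-\beta}$ with $\gamma_0>0$ and $1/q<\beta\le1$.
\end{assumption}

\begin{theorem}\label{thm:main}
Assume H1 to H6. Almost surely, Algorithm~\ref{algo} makes finitely many
truncations. In particular,
\begin{equation}\label{eq:stable}
\PP\Big(\bigcup_{i\ge0}\bigcap_{n\ge0}\{\theta_n\in\calK_i\}\Big)=1 .
\end{equation}
Suppose moreover that
\begin{enumerate}[label=(\roman*),nosep]
\item $w(\calL)$ has empty interior, or
\item $\nabla w$ is locally Lipschitz, or merely locally $a$-H\"older.
\end{enumerate}
Then, almost surely, $|\theta_{n+1}-\theta_n|\to0$ and the distance from
$\theta_n$ to some connected component of $\calL$ tends to $0$.
\end{theorem}

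\begin{proof}
See Section~\ref{sec:proofs}.
\end{proof}

Theorem~\ref{thm:main} contains \cite[Theorem~2.1]{FMSV}. The step size condition
imposed there is $\frac1p\vee\frac{1+a/p}{1+a}<\beta\le1$, which is strictly
stronger than H6 because
\[
\frac1q=\frac{p+a-1}{p+ap-1}<\frac{p+a}{p+ap}=\frac{1+a/p}{1+a}.
\]
In case (ii), \cite{FMSV} also assumes $p\ge2$ and $\beta>1/2$. The first
condition is not needed, and the second follows from H6.

There is one difference of convention. At a truncation time, \cite{FMSV} records
the discarded proposal where we record $\theta_\star$. The two sequences differ
at finitely many indices, so the convergence statements are equivalent. Likewise
\eqref{eq:stable} remains true when the discarded proposals lying in $\Theta$ are
recorded. A proposal outside $\Theta$ belongs to no $\calK_i$ and must be left
out of \eqref{eq:stable} under either convention.

\section{Example}\label{sec:example}

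We consider a weighted version of the quantile algorithm of
\cite[Section~3.1]{FMSV}. The field is discontinuous and may be unbounded. Let
$\Theta=\R$ and let $P_\theta=P$ satisfy H2, with invariant distribution $\pi$.
Let $\mu$ be a probability measure with density $\varpi\le CW$ with respect to
$\pi$, and let $F$ be the distribution function under $\mu$ of a measurable
function $\phi:\X\to\R$. To estimate a quantile of order $\tau\in(0,1)$ of $F$,
take
\[
H_\theta(x)=\tau-\varpi(x)\indic{\phi(x)\le\theta}.
\]

\begin{proposition}\label{prop:quantile}
If $F$ is Lipschitz, then H1, H3, H4, H5 and condition (ii) hold, with
$\alpha=\upsilon=1$ and $\calL=\{F=\tau\}$.
\end{proposition}

\begin{proof}
See Section~\ref{sec:proof-example}.
\end{proof}

Algorithm~\ref{algo} therefore converges to the set of quantiles whenever
$p/(2p-1)<\beta\le1$. For $p=2$ the lower bound is $2/3$, where the condition of
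\cite{FMSV} gives $3/4$.

\section{Proofs}\label{sec:proofs}

Section~\ref{sec:determ} treats deterministic recursions, and
Section~\ref{sec:freeze} the comparison with a frozen chain. In
Section~\ref{sec:proof-main} we state the maximal inequality for the noise and
deduce Theorem~\ref{thm:main}. That inequality is proved in
Section~\ref{sec:proof-noise}. The constant $C$ may change from line to line.

\subsection{Stability and convergence of perturbed recursions}\label{sec:determ}

In this subsection we assume H5 and that $h$ is continuous; the latter is
established in Corollary~\ref{cor:holder}. Put $g=-\pscal{\nabla w}{h}$. This
function is continuous and nonnegative, and vanishes exactly on $\calL$. For
$\rho_n>0$ and $\xi_n\in\R^d$, consider
\begin{equation}\label{eq:determ}
\vartheta_n=\vartheta_{n-1}+\rho_nh(\vartheta_{n-1})+\rho_n\xi_n .
\end{equation}
Let $\calK\subset\Theta$ be compact and $\varepsilon>0$. By the mean value theorem
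and the uniform continuity of $w$ and $\nabla w$ on a compact neighborhood of
$\calK$, there is $\delta\in(0,1]$ with the following property. If
$\theta\in\calK$, $|y-\theta|\le\delta$ and $0\le\rho\le\delta$, then $y$ and
$y+\rho h(\theta)$ lie in $\Theta$, and
\begin{equation}\label{eq:step}
|w(y)-w(\theta)|\le\varepsilon,\qquad
|w(y+\rho h(\theta))-w(y)+\rho g(\theta)|\le\varepsilon\rho .
\end{equation}

\begin{lemma}\label{lem:stable}
For each $\vartheta_0\in\Theta$ there are a compact set $\calK\subset\Theta$
containing $\vartheta_0$ and $\delta>0$ such that the following holds for every
recursion \eqref{eq:determ} and every $n\ge1$. If $\vartheta_{k-1}\in\calK$,
$\rho_k\le\delta$ and $|\sum_{j=1}^k\rho_j\xi_j|\le\delta$ for $1\le k\le n$,
then $\vartheta_n\in\calK$.
\end{lemma}

\begin{proof}
Let $M$ be the maximum of $w$ on $\calL\cup\{\vartheta_0\}$ and let
$\calK=\{w\le M+4\}$. Choose $\varepsilon\in(0,1]$ such that $g\ge\varepsilon$ on
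the compact set $\{M+1\le w\le M+4\}$, and take $\delta$ from \eqref{eq:step}.
The points $y_k=\vartheta_k-\sum_{j=1}^k\rho_j\xi_j$ satisfy
$|y_k-\vartheta_k|\le\delta$ and $y_k=y_{k-1}+\rho_kh(\vartheta_{k-1})$, so
\[
w(y_k)\le w(y_{k-1})-\rho_k\big(g(\vartheta_{k-1})-\varepsilon\big),
\qquad 1\le k\le n.
\]
If $w(y_{k-1})\le M+2$, this gives $w(y_k)\le M+3$. Otherwise
$w(\vartheta_{k-1})\ge M+1$, and it gives $w(y_k)\le w(y_{k-1})$. By induction
$w(y_n)\le M+3$. Now \eqref{eq:step} with $\theta=y_n$ and $y=\vartheta_n$ shows
that $\vartheta_n\in\calK$.
\end{proof}

\begin{lemma}\label{lem:converge}
Suppose that $\{\vartheta_n\}$ stays in a compact set $\calK\subset\Theta$, that
$\rho_n\to0$ and $\sum_n\rho_n=\infty$, and that $\sum_n\rho_n\xi_n$ converges.
Suppose also that $w(\calL)$ has empty interior or that $w(\vartheta_n)$
converges. Then $|\vartheta_{n+1}-\vartheta_n|\to0$ and $\{\vartheta_n\}$
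converges to a connected component of $\calL$.
\end{lemma}

\begin{proof}
The increments tend to $0$ by \eqref{eq:determ}. Put
$y_n=\vartheta_n+\sum_{j>n}\rho_j\xi_j$, so that $y_n-\vartheta_n\to0$ and
$y_{n+1}=y_n+\rho_{n+1}h(\vartheta_n)$. By \eqref{eq:step}, $v_n=w(y_n)$ is
defined for large $n$, and
\begin{equation}\label{eq:v}
v_n-w(\vartheta_n)\to0,\qquad
v_n-v_{n+1}=\rho_{n+1}\big(g(\vartheta_n)+o(1)\big).
\end{equation}

\emph{Step 1: $v_n$ converges.} Only the case where $w(\calL)$ has empty interior
needs proof. If the bounded sequence $v_n$ does not converge, pick
$c\notin w(\calL)$ with $\liminf v_n<c<\limsup v_n$. Then $v_n\le c<v_{n+1}$ for
infinitely many $n$. Along these indices, \eqref{eq:v} and $g\ge0$ force
$w(\vartheta_n)\to c$ and $g(\vartheta_n)\to0$. A cluster point $z$ of this
subsequence satisfies $z\in\calL$ and $w(z)=c$, a contradiction.

\emph{Step 2: every cluster point $z$ of $\{\vartheta_n\}$ lies in $\calL$.}
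Suppose that $g(z)>0$. By \eqref{eq:v}, and because $h$ is bounded on $\calK$,
there are $r,c_1,c_2>0$ such that
\[
v_n-v_{n+1}\ge c_1\rho_{n+1}\ge c_2|y_{n+1}-y_n|
\qquad\text{for all large $n$ with }|y_n-z|<2r .
\]
There are arbitrarily large $n$ with $|y_n-z|<r$. For such an $n$, let $l>n$ be
the first index with $|y_l-z|\ge2r$. It exists by the first inequality, since
$\sum_j\rho_j=\infty$ and $w\ge0$. Summing from $n$ to $l-1$ gives
$v_n-v_l\ge c_2r$, which contradicts Step 1.

Finally, the cluster set is connected. Otherwise it would split into two compact
pieces at positive distance, and the sequence, whose increments tend to $0$, would
have a further cluster point while passing from one to the other.
\end{proof}

\subsection{Comparison with a frozen chain}\label{sec:freeze}

Assume H1 to H4. Call a measurable field $(\theta,x)\mapsto G_\theta(x)\in\R$
\emph{admissible} if, for every compact $\calK\subset\Theta$, there is $C$ such
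that the following holds. For all $u\in\calK$ and $\delta>0$ we have
$|G_u|\le CW$, and some measurable function $\omega$ satisfies
\begin{equation}\label{eq:envelope}
\sup_{\theta\in\calK,\ |\theta-u|\le\delta}|G_\theta-G_u|\le\omega\le CW,
\qquad \pi_u(\omega)\le C\delta^a .
\end{equation}
We write $\bar G(\theta)=\pi_\theta(G_\theta)$.

The coordinates of $H$ are admissible by H1 and H4 (for $\delta>1$, use
$\pi_u(W)\le C$). Constants are admissible, and so are sums of admissible fields.
If $G$ is admissible and $\psi:\Theta\to\R$ is locally $a$-H\"older, then
$\psi(\theta)G_\theta$ is admissible, because on $\calK$
\[
|\psi(\theta)G_\theta-\psi(u)G_u|\le C|G_\theta-G_u|+C|\theta-u|^aW .
\]

\begin{lemma}\label{lem:freeze}
Let $G$ be admissible, $\calK\subset\Theta$ compact, and $\lambda$ as in H2(b).
There is $C$ such that, for every $\X\times\calK$-valued process
$\{(X_j,\theta_j),j\ge0\}$ satisfying \eqref{eq:controlled} and
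$\PE W(X_0)<\infty$, and all $u\in\calK$, $\delta>0$, $m\ge1$,
\[
\big|\PE\,G_{\theta_{m-1}}(X_m)-\bar G(u)\big|\le CR,
\]
where
\[
R=\lambda^m\,\PE W(X_0)+\max_{0\le j<m}
\PE\big[W(X_j)\big(\delta^a+\indic{|\theta_j-u|>\delta}\big)\big].
\]
\end{lemma}

\begin{proof}
By H2(b), $P_\theta W\le CW$ for $\theta\in\calK$, so all the expectations below
are finite. Let $|f|\le W$ and put $f_l=P_u^lf-\pi_u(f)$. Then $P_uf_l=f_{l+1}$
and $|f_l|\le C\lambda^lW$. Telescoping the sequence $j\mapsto\PE f_{m-j}(X_j)$
gives
\[
\PE f(X_m)-\pi_u(f)=\PE f_m(X_0)
+\sum_{j=0}^{m-1}\PE\big[(P_{\theta_j}-P_u)f_{m-j-1}(X_j)\big].
\]
Since $\calK$ is bounded, H3 holds with $a$ in place of $\upsilon$. The $j$th term
of the sum is therefore at most $C\lambda^{m-j-1}\PE[W(X_j)|\theta_j-u|^a]$ in
absolute value. As $|\theta_j-u|^a\le\delta^a+C\indic{|\theta_j-u|>\delta}$, we
obtain
\begin{equation}\label{eq:frozen}
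|\PE f(X_m)-\pi_u(f)|\le CR\qquad\text{whenever }|f|\le W .
\end{equation}
With $\omega$ as in \eqref{eq:envelope},
\[
|G_{\theta_{m-1}}(X_m)-G_u(X_m)|
\le\omega(X_m)+CW(X_m)\indic{|\theta_{m-1}-u|>\delta}.
\]
By \eqref{eq:frozen}, $\PE\,\omega(X_m)\le C\delta^a+CR\le CR$, where we used
$W\ge1$. The last term also has expectation at most $CR$, because
$\PE[W(X_m)\mid\F_{m-1}]\le CW(X_{m-1})$. Finally,
$|\PE\,G_u(X_m)-\bar G(u)|\le CR$ by \eqref{eq:frozen}.
\end{proof}

\begin{corollary}\label{cor:holder}
If $G$ is admissible, then $\bar G$ is locally $a$-H\"older, and hence $G-\bar G$
is admissible. In particular, $h$ is continuous.
\end{corollary}

\begin{proof}
For $\theta\ne u$ in $\calK$, take $\theta_j\equiv\theta$, $X_0\sim\pi_\theta$ and
$\delta=|\theta-u|$. Lemma~\ref{lem:freeze} reads
$|\bar G(\theta)-\bar G(u)|\le C(\lambda^m+|\theta-u|^a)$. Let $m\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof-main}

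From now on we assume H1 to H6. Let $\calK\subset\Theta$ be a compact set
containing $\theta_\star$, and let $i\ge0$. The \emph{confined chain}
$\{(X_n,\theta_n),n\ge i\}$ starts from $(x_\star,\theta_\star)$ at time $i$. At
time $n>i$ it draws $X_n\sim P_{\theta_{n-1}}(X_{n-1},\cdot)$ and accepts the
proposal $\theta_{n-1}+\gamma_nH_{\theta_{n-1}}(X_n)$ as $\theta_n$ if this point
lies in $\calK$. Otherwise it sets $\theta_n=\theta_{n-1}$. Denote its law by
$\PP_i^\calK$, and the $L^p(\PP_i^\calK)$ norm by $\|\cdot\|_p$.

This is a time-inhomogeneous Markov chain on $\X\times\calK$ that satisfies
\eqref{eq:controlled} at all times. If $\calK\subseteq\calK_i$, then run $i$ of
Algorithm~\ref{algo}, given that it takes place, evolves as this chain up to and
including the first proposal outside $\calK$.

Iterating H2(c) gives $\PE_i^\calK W^p(X_n)\le W^p(x_\star)+b/(1-\varrho)$.
Together with H1, this shows that
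\begin{equation}\label{eq:moments}
\|W(X_n)\|_p\le C,\qquad\|\theta_n-\theta_{n-1}\|_p\le C\gamma_n ,
\end{equation}
uniformly in $n>i\ge0$. For a field $G$, set
\[
S_n(G)=\sum_{k=i+1}^n\gamma_k
\big\{G_{\theta_{k-1}}(X_k)-\bar G(\theta_{k-1})\big\},\qquad n\ge i .
\]

\begin{proposition}\label{prop:noise}
Let $G$ be admissible and let $\eta=(\beta-1/q)/2>0$. For every $i\ge0$, the
sequence $S_n(G)$ converges $\PP_i^\calK$-almost surely, and
\[
\PE_i^\calK\sup_{n\ge i}|S_n(G)|\le C(i+1)^{-\eta},
\]
where $C$ does not depend on $i$.
\end{proposition}

\begin{proof}
See Section~\ref{sec:proof-noise}.
\end{proof}

The proposition applies to $S_n(H)$, one coordinate at a time.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Stability.} Take $\calK$ and $\delta$ from Lemma~\ref{lem:stable} with
$\vartheta_0=\theta_\star$. For large $i$ we have $\gamma_i\le\delta$ and, by
\eqref{eq:compacts}, $\calK\subseteq\calK_i$. On the event
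$\{\sup_n|S_n(H)|\le\delta\}$, the lemma with $\rho_k=\gamma_{i+k}$ shows by
induction that every proposal of the confined chain lies in $\calK$. A run with
this property never ends. Hence
\[
\PP\Big(\sup_nI_n>i\Big)\le\PP_i^\calK\Big(\sup_n|S_n(H)|>\delta\Big)
\le C\delta^{-1}(i+1)^{-\eta}\xrightarrow[i\to\infty]{}0 .
\]
Thus $\sup_nI_n<\infty$ almost surely, and \eqref{eq:stable} follows because
$\theta_n\in\calK_{I_n}$.

\emph{Convergence.} Almost surely some run never ends. It therefore suffices to
fix $i$ and prove the conclusion for $\PP_i^{\calK_i}$-almost every path on which
all the proposals are accepted. Such a path solves \eqref{eq:SA} and stays in
$\calK_i$, and $S_n(H)$ converges by Proposition~\ref{prop:noise}. In particular
its increments tend to $0$. In case (i), Lemma~\ref{lem:converge} concludes the
proof.

In case (ii), the same lemma applies once we know that $w(\theta_n)$ converges.
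The field $G_\theta=\pscal{\nabla w(\theta)}{H_\theta}$ is admissible, and
$\bar G=-g$. Taylor's formula gives
$w(\theta_k)-w(\theta_{k-1})=\gamma_kG_{\theta_{k-1}}(X_k)+r_k$ where, for large
$k$,
\[
|r_k|\le C|\theta_k-\theta_{k-1}|^{1+a}\le C|\theta_k-\theta_{k-1}|^q .
\]
Since $q<p$ and $\sum_k\gamma_k^q<\infty$, \eqref{eq:moments} implies that
$\sum_k|r_k|<\infty$ almost surely. By Proposition~\ref{prop:noise}, the
right-hand side of
\[
w(\theta_n)+\sum_{k=i+1}^n\gamma_kg(\theta_{k-1})
=w(\theta_\star)+S_n(G)+\sum_{k=i+1}^nr_k
\]
converges almost surely. The sum on the left is nondecreasing, and it is bounded
because $w\ge0$. So it converges, and $w(\theta_n)$ converges too.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:noise}}\label{sec:proof-noise}

We use the following inequality. If $d_1,\dots,d_s$ are real martingale
differences and $1<q\le2$, then
\begin{equation}\label{eq:burkholder}
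\PE\max_{l\le s}|d_1+\dots+d_l|^q
\le C_q\,\PE\Big(\sum_{k=1}^sd_k^2\Big)^{q/2}
\le C_q\sum_{k=1}^s\PE|d_k|^q ,
\end{equation}
with $C_q$ depending only on $q$. The first bound combines the inequalities of
Doob and Burkholder \cite[Theorems~2.2 and~2.10]{HH}. The second holds because
$q/2\le1$.

By Corollary~\ref{cor:holder} we may assume that $\bar G=0$. Write
$\PP=\PP_i^\calK$ and $Y_n=G_{\theta_{n-1}}(X_n)$, so that $\|Y_n\|_p\le C$ by
\eqref{eq:moments}. We shall prove that
\begin{equation}\label{eq:block}
D_N=\max_{N\le l<2N}\Big|\sum_{n=N}^l\gamma_nY_n\Big|
\quad\text{satisfies}\quad\PE D_N\le CN^{-\eta}\quad\text{for all }N>i,
\end{equation}
with $C$ independent of $i$ and $N$. This is enough. Indeed, the sum of the $D_N$
over $N=2^s(i+1)$, $s\ge0$, then has expectation at most $C(i+1)^{-\eta}$. This
sum dominates $\sup_n|S_n(G)|$, and $S_n(G)$ is a Cauchy sequence whenever the sum
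is finite.

Fix $N>i$ and let $m\ge1$ be the least integer with $\lambda^m\le1/N$. Then
$m\le C\log(2N)$, and H6 gives
\[
t:=mN^{1/q}\gamma_N\le CN^{-\eta}.
\]
The terms with $n<N+m$ contribute at most $Cm\gamma_N\le Ct$ to $\PE D_N$. For
$N+m\le n<2N$, write
\[
Y_n=(Y_n-B_n)+B_n,\qquad B_n=\PE[Y_n\mid\F_{n-m}].
\]

\emph{The centered terms.} When $n$ runs through one residue class modulo $m$, the
variables $\gamma_n(Y_n-B_n)$ are martingale differences for the corresponding
$\sigma$-fields $\F_n$. There are at most $N$ of them, each with $q$th absolute
moment at most $C\gamma_N^q$. By \eqref{eq:burkholder}, the largest absolute value
of their partial sums has expectation at most $CN^{1/q}\gamma_N$. The $m$ classes
together contribute at most $Ct$ to $\PE D_N$.

\emph{The conditional means.} Put $k=n-m$. By the Markov property, we may apply
Lemma~\ref{lem:freeze} to the chain started from $(X_k,\theta_k)$ at time $k$,
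with $u=\theta_k$. Bounding the maximum in $R$ by a sum and taking expectations,
we get, for every $\delta>0$,
\[
\PE|B_n|\le C\lambda^m+C\sum_{j=k}^{n-1}
\Big(\delta^a+\PE\big[W(X_j)\indic{|\theta_j-\theta_k|>\delta}\big]\Big).
\]
For these $j$, \eqref{eq:moments} gives $\|\theta_j-\theta_k\|_p\le Cm\gamma_N$.
By the inequalities of H\"older and Markov,
\[
\PE\big[W(X_j)\indic{|\theta_j-\theta_k|>\delta}\big]
\le C\,\PP(|\theta_j-\theta_k|>\delta)^{1-1/p}\le C(m\gamma_N/\delta)^{p-1}.
\]
Choose $\delta=(m\gamma_N)^{(q-1)/a}$. By \eqref{eq:q}, both $\delta^a$ and
$(m\gamma_N/\delta)^{p-1}$ are then equal to $(m\gamma_N)^{q-1}$. Therefore
\[
\sum_{N+m\le n<2N}\gamma_n\PE|B_n|
\le CN\gamma_N\Big(\frac1N+m(m\gamma_N)^{q-1}\Big)\le C(t+t^q).
\]

Altogether $\PE D_N\le C(t+t^q)\le CN^{-\eta}$, which is \eqref{eq:block}. \qed

\section{Proof of Proposition~\ref{prop:quantile}}\label{sec:proof-example}

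H1 holds because $|H_\theta|\le1+\varpi$, and H3 holds because the kernel does not
depend on $\theta$. If $|\theta'-\theta|\le\delta$, then
$|H_{\theta'}-H_\theta|\le\varpi\indic{\theta-\delta<\phi\le\theta+\delta}$. The
$\pi$-integral of this bound is $F(\theta+\delta)-F(\theta-\delta)\le C\delta$,
which gives H4.

We have $h=\tau-F$. Any primitive $w$ of $F-\tau$ tends to $+\infty$ at
$\pm\infty$, so it has compact sublevel sets and can be chosen nonnegative.
Moreover $w'h=-(F-\tau)^2$, the set $\{F=\tau\}$ is compact, and $w'$ is
Lipschitz. This proves H5 and (ii). \qed

\end{document}
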